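# Spatial blind source separation in high dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial blind source separation recovers $p$ independent random fields from an unknown linear mixture observed at $n$ locations. We determine how accurately this can be done when $p$ grows with $n$. Up to constants, the minimax error for a latent field is the sum of the inverse squared distances between its correlation matrix and those of the other fields, truncated at one. This holds when a fixed number of kernels tells the fields apart and the field differs from its nearest competitor by a logarithmic margin. The bound is attained in polynomial time by a new estimator that does not use the covariance functions. For well-spread covariance functions from a two-parameter family, recovering all fields takes $n$ of order $p\log p$, and with three or more parameters it takes $n$ of order $p$. The best earlier guarantee for spatial data required $p=o(n^{1/3})$.

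*Some key words:* Clifford algebra; Joint diagonalisation; Minimax rate; Multivariate random field; Spatial scatter matrix.

## 1. Introduction

Environmental surveys often record many variables at each of the locations $s_1,\ldots,s_n\in\mathbb R^d$. A joint model for $p$ variables involves of the order of $p^2$ cross-covariance functions. The spatial blind source separation model of Nordhausen et al. (2015) avoids them by writing the observed field as
$$
X(s)=\Omega Z(s), \tag{1}
$$
where $\Omega$ is an unknown invertible $p\times p$ matrix and the components $Z_1,\ldots,Z_p$ of $Z$ are independent. Once $\Omega^{-1}$ has been estimated, the components can be modelled one at a time. Estimation is based on the local covariance matrices
$$
\widehat M(f)=n^{-1}\sum_{i,i'=1}^n f(s_i-s_{i'})X(s_i)X(s_{i'})^{\mathrm T},
$$
where $f$ is an even kernel function. The kernel $f_0(s)=I(s=0)$ gives the sample covariance matrix. Bachoc et al. (2020) proposed to diagonalise $\widehat M(f_0),\widehat M(f_1),\ldots,\widehat M(f_k)$ jointly, and proved asymptotic normality for fixed $p$.

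The model is most useful when $p$ is large, so it matters how many fields can be separated with $n$ locations. The difficulty is that $p$ covariance functions from a standard family are necessarily close to each other. Their spacing is a negative power of $p$, whereas the sampling error of a local covariance matrix has spectral norm of order $(p/n)^{1/2}$. The available perturbation bounds need the error to be smaller than the spacing.

We show that this is unnecessary. Let $R_m$ be the $n\times n$ correlation matrix of $Z_m$ at the observed locations, and let $\|\cdot\|_2$ denote the Frobenius norm. The attainable error for the $j$th field is governed by
$$
\mathcal E_j=\sum_{m\ne j}\|R_j-R_m\|_2^{-2}. \tag{2}
$$
No estimator has worst-case error of smaller order than $\min(1,\mathcal E_j)$, even if it knows the covariance functions. Our main result, Theorem 2, gives an estimator that attains this order without knowing them. It applies at irregular locations and allows $p$ to be proportional to $n$. Table 1 shows the resulting sample sizes.

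*Table 1. Order of the sample size for recovering $p$ fields whose covariance functions are well spread in a family with $q$ parameters*

| | $q=1$ | $q=2$ | $q\ge3$ |
|---|---|---|---|
| Necessary | $p^2$ | $p\log p$ | $p$ |
| Sufficient, Zhang et al. (2022), spatial data | $p^3$ at best | $p^3$ at best | $p^3$ at best |
| Sufficient, Bi et al. (2026), independent observations | $p^3$ | $p^2$ | $p^{1+2/q}$ |
| Sufficient, this paper, both settings | $p^2\log p$ | $p\log p$ | $p$ |

## 2. Spatial blind source separation model

### 2.1. General assumptions

Fix $k\ge1$ even kernels $f_1,\ldots,f_k$, and let $T_l$ be the matrix with entries $f_l(s_i-s_{i'})$. Put $z_m=\{Z_m(s_1),\ldots,Z_m(s_n)\}^{\mathrm T}$ and
$$
\mu_m=n^{-1}\{\operatorname{tr}(T_1R_m),\ldots,\operatorname{tr}(T_kR_m)\}^{\mathrm T},\qquad \delta_{jm}=n^{-1/2}\|R_j-R_m\|_2 .
$$
The vector $\mu_m$ collects the local covariances of the $m$th field. We write $\|\cdot\|$ for the spectral norm and $|\cdot|$ for the Euclidean norm. We assume that $p\ge2$ and that the following hold for a constant $b\ge1$.

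**Assumption 1.** The vectors $z_m$ are independent, with $z_m\sim\mathcal N(0,R_m)$ and $\operatorname{tr}R_m=n$.

**Assumption 2.** The eigenvalues of each $R_m$ lie in $[1/b,b]$, and $\|T_l\|\le b$ for each $l$.

**Assumption 3.** For all $j$ and $m$, $|\mu_j-\mu_m|\ge\delta_{jm}/b$.

The upper bounds in Assumption 2 follow from the conditions of Bachoc et al. (2020), namely a minimal distance between locations and integrable decay of the covariances and kernels. The lower bound is needed only for Theorem 1. It holds under a nugget effect or a positivity condition on the spectral densities (Bachoc & Furrer, 2016).

Assumption 3 says that the kernels register a fixed fraction of the difference between any two fields. Section 5 verifies it for smooth parametric families. It allows several fields to have the same covariance function, as happens when some are white noise.

Stationarity is not assumed, and the results hold for any symmetric matrices $T_l$ satisfying the assumptions. Throughout, $c$ and $C$ are positive constants depending only on $b$ and $k$, and they may change from line to line.

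### 2.2. Identifiability in high dimensions

For fixed $p$, it is enough that the fields have distinct covariance functions. For growing $p$ a quantitative notion is needed. If $\gamma^{\mathrm T}$ is a row of an estimated unmixing matrix, then
$$
\ell_j(\gamma)=1-\frac{(\Omega^{\mathrm T}\gamma)_j^2}{|\Omega^{\mathrm T}\gamma|^2}
$$
is the share of the variance of $\gamma^{\mathrm T}X$ that comes from fields other than $Z_j$. Since the order of the fields is arbitrary, we let $L_j(\widehat\Gamma)$ be the minimum of $\ell_j$ over the rows of $\widehat\Gamma$, with value one if there are no rows.

We call an estimator *separated* if the vectors of values of its estimated fields have pairwise cosines at most $1/2$ in absolute value. Every estimator satisfying the usual constraint $\widehat\Gamma\widehat M(f_0)\widehat\Gamma^{\mathrm T}=I_p$ is separated.

The first theorem gives the lower bound. All proofs are in the Appendix.

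**Theorem 1.** *Suppose that Assumptions 1 and 2 hold. Every estimator $\widehat\gamma$ of the $j$th row of $\Omega^{-1}$, possibly randomised and depending on $R_1,\ldots,R_p$, satisfies*
$$
\sup_{\Omega\ \mathrm{orthogonal}}\mathrm E\,\ell_j(\widehat\gamma)\ge c\min(1,\mathcal E_j).
$$
*If $p\le cn$ and $n\ge C$, the same bound holds for $\mathrm E\,L_j(\widehat\Gamma)$ for every separated estimator $\widehat\Gamma$.*

Since $\delta_{jm}\le b$, we always have $\mathcal E_j\ge(p-1)/(b^2n)$. Consistency therefore requires $p=o(n)$.

### 2.3. Relationships with other work

For fixed $p$, variances that are inverse squares of gaps are classical in joint diagonalisation (Cardoso, 1994; Miettinen et al., 2016; Bachoc et al., 2020). Zhang et al. (2022) let $p$ grow in model (1). They merge several kernels into one symmetric matrix, whose smallest eigengap is $O(1/p)$, and their guarantee for all columns of $\Omega$ requires $p=o(n^{1/3})$.

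The closest work is that of Bi et al. (2026), on independent observations whose variances differ between finitely many environments. This is the case of diagonal matrices $R_m$ and $T_l$. They identified the analogue of (2), a Riesz energy, and proved the corresponding lower bound. Theorem 1 extends that bound to general covariance matrices, using their device of ordering plane rotations. Their upper bound requires $n$ to be at least of order $(p+\log n)/\min_{j\ne m}\delta_{jm}^2$, which leaves the polynomial gaps in Table 1. Theorem 2 closes those gaps, up to a logarithm when $q=1$.

Our estimator combines matrices through anticommuting coefficients. For deterministic matrices, this construction underlies the Clifford spectrum and the spectral localiser (Kisil, 1996; Loring, 2015). The proof takes Schur complements scale by scale, as in the renormalisation method of Bach et al. (1998). To our knowledge, neither idea has been used to obtain error bounds in blind source separation.

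## 3. Jointly diagonalising more than two matrices

Let $\sigma_1,\ldots,\sigma_k$ be real symmetric $r\times r$ matrices such that $\sigma(x)=\sum_lx_l\sigma_l$ satisfies
$$
\sigma(x)^2=|x|^2I_r\qquad(x\in\mathbb R^k). \tag{3}
$$
One can take $r=2^{k-1}$, with $\sigma_l=A_2^{\otimes(l-1)}\otimes A_1\otimes I_2^{\otimes(k-1-l)}$ for $l<k$ and $\sigma_k=A_2^{\otimes(k-1)}$. Here $A_1$ is the $2\times2$ matrix that exchanges the coordinates, and $A_2=\operatorname{diag}(1,-1)$.

Let $\mathcal L$ be the linear span of the products of $1,5,9,\ldots$ distinct matrices $\sigma_l$. Its elements are symmetric, and for $k\le4$ it is just $\{\sigma(x):x\in\mathbb R^k\}$. For $\Lambda\in\mathcal L$, define the symmetric $rp\times rp$ matrix
$$
H(\Lambda)=\sum_{l=1}^k\sigma_l\otimes\{\widehat M(f_0)^{-1/2}\widehat M(f_l)\widehat M(f_0)^{-1/2}\}-\Lambda\otimes I_p .
$$

To see the idea, replace the local covariance matrices by their expectations and take $\Lambda=\sigma(\mu_j)$. By (3), the absolute eigenvalues are then the distances $|\mu_m-\mu_j|$. If $\mu_j$ is not repeated, the null space is $\mathbb R^r\otimes u$, where $u$ is the whitened direction of the $j$th field. Thus $H(\Lambda)$ preserves distances in $\mathbb R^k$ while remaining linear in the noisy matrices.

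In the sample, the right value of $\Lambda$ can be displaced by much more than the spacing of the $\mu_m$, so we search for it. Let $\lambda_i$ be the eigenvalues of $H(\Lambda)$. Let $\Pi_\rho$ be its spectral projector for $[-\rho,\rho]$, and $\nu(\rho)$ the rank of this projector. Write $\operatorname{tr}_r\Pi_\rho$ for the sum of the $r$ diagonal $p\times p$ blocks of $\Pi_\rho$.

Fix a small $\varepsilon$ that is a power of $1/2$, and set
$$
\eta=\varepsilon^{-1}(\log n/n)^{1/2},\qquad \rho_t=2^{-t}\rho_0\quad(t=0,\ldots,\tau),
$$
where $\rho_\tau=\eta$ and $2bk^{1/2}<\rho_0\le4bk^{1/2}$. Let $\mathcal G_t$ consist of the points of spectral norm at most $\rho_0$ in a cubic lattice in $\mathcal L$. The mesh is proportional to $\varepsilon^2\rho_t$ and is chosen so that the covering radius is at most $\varepsilon^2\rho_t$.

**Definition 1.** A matrix $\Lambda$ *passes at scale* $\rho$ if
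$$
\sum_i(\lambda_i^2+\rho^2)^{-1}\le\varepsilon^2n,\qquad \|\operatorname{tr}_r\Pi_\rho\|>r-1/2. \tag{4}
$$
If $p>\varepsilon^2n$, the estimator $\widehat\Gamma$ has no rows. Otherwise it is computed as follows.

1. Test all points of $\mathcal G_0$ at scale $\rho_0$. For $t=1,\ldots,\tau$, test at scale $\rho_t$ those points of $\mathcal G_t$ that lie within $\rho_{t-1}$ of a point that passed at the previous stage.
2. Accept a point that passes at the last stage if $\nu(\eta/\varepsilon^2)\le r$. For each accepted point, compute a leading unit eigenvector $u$ of $\operatorname{tr}_r\Pi_\eta$.
3. Go through the accepted points in a fixed order. Retain $u$ if $|u^{\mathrm T}u'|\le1/2$ for every $u'$ retained earlier, and stop after $p$ vectors.

The rows of $\widehat\Gamma$ are $u^{\mathrm T}\widehat M(f_0)^{-1/2}$ for the retained vectors $u$.

The first condition in (4) is a sample version of the requirement that $\mathcal E_j$ be small. The second asks for an approximate null space of the form $\mathbb R^r\otimes u$. The estimator is separated and affine equivariant. For $k=1$, its rows are generalised eigenvectors of $\widehat M(f_1)$ and $\widehat M(f_0)$, as in Nordhausen et al. (2015).

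## 4. Properties of the estimator

Put $\delta_j=\min_{m\ne j}\delta_{jm}$.

**Definition 2.** The $j$th field is *resolvable* if $\mathcal E_j\le\varepsilon^3$ and $n\delta_j^2\ge\varepsilon^{-8}\log n$.

By Theorem 1, a condition of the first kind is necessary for a small error. It already implies $n\delta_j^2\ge\varepsilon^{-3}$, so the second condition adds only a logarithm, and that logarithm concerns only the nearest field. The next theorem is our main result.

**Theorem 2.** *Suppose that Assumptions 1 to 3 hold, that $\varepsilon\le\varepsilon_0(b,k)$ and that $n\ge n_0(b,k,\varepsilon)$. For every $p$ and every invertible $\Omega$, the following statements hold together with probability at least $1-n^{-10}$.*

(i) *Each row $\gamma^{\mathrm T}$ of $\widehat\Gamma$ satisfies $\ell_j(\gamma)\le C\varepsilon$ for some $j$. Different rows correspond to different fields, and every resolvable field has a row.*

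(ii) *Given the local covariance matrices, $\widehat\Gamma$ is computed with at most $C_\varepsilon\,p\log n$ eigendecompositions of size $rp$, and so in $O(p^4\log n)$ operations. Here $C_\varepsilon$ depends only on $b$, $k$ and $\varepsilon$.*

*Moreover, for every resolvable field and every $x\ge1$,*
$$
\operatorname{pr}\{L_j(\widehat\Gamma)>Cx\,\mathcal E_j\}\le e^{-x}+n^{-10}. \tag{5}
$$

The result applies field by field. A resolvable field is recovered even if the remaining fields cannot be separated from each other, and by (i) those fields produce no spurious rows.

Together the two theorems give the minimax rate. We also state it for the minimum distance index of Ilmonen et al. (2010), which can be written as
$$
\mathrm{MDI}(\widehat\Gamma)^2=(p-1)^{-1}\min_\pi\sum_j\ell_j(\widehat\gamma_{\pi(j)}),
$$
the minimum being over permutations of the rows. We set it to one if there are fewer than $p$ rows.

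**Corollary 1.** *Under the conditions of Theorem 2, every field with $n\delta_j^2\ge\varepsilon^{-8}\log n$ satisfies*
$$
\mathrm E\,L_j(\widehat\Gamma)\le C_\varepsilon\min(1,\mathcal E_j).
$$
*If all fields are resolvable, then $\mathrm E\,\mathrm{MDI}(\widehat\Gamma)^2\le Cp^{-1}\sum_j\mathcal E_j$. In that case every separated estimator has risk at least $cp^{-1}\sum_j\mathcal E_j$ for some $\Omega$.*

If the logarithmic condition fails for a field, then $1\le\varepsilon^{-8}\mathcal E_j\log n$. The estimator is therefore within a factor of order $\log n$ of the lower bound for every field.

*Remark 1.* The proof of Theorem 2 uses normality only through the Hanson–Wright inequality. The theorem therefore also holds if $z_m=R_m^{1/2}\zeta_m$, where the entries of the $\zeta_m$ are independent, standardised and uniformly sub-Gaussian. The constants then depend also on the sub-Gaussian norm.

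## 5. Parametric families of covariance functions

Let the fields be stationary, with correlation functions $K_1,\ldots,K_p$. The next proposition shows that the customary kernels satisfy Assumption 3.

**Proposition 1.** *Suppose that the locations are at least $\Delta>0$ apart. Suppose that the functions $(K_m-K_j)/\delta_{jm}$, for $\delta_{jm}>0$, have a common modulus of continuity on $\{|s|\ge\Delta\}$ and are bounded there in absolute value by $A/(1+|s|^{d+\alpha})$, where $\alpha>0$. Then Assumption 3 and the bound on $\|T_l\|$ hold for a finite set of indicator kernels and a constant $b$ that do not depend on $n$ or $p$. If the $K_m$ are isotropic, the kernels can be taken to be indicators of rings.*

For example, let $K_m=K_{\theta_m}$, with $\theta_m$ in a compact convex set $\Theta\subset\mathbb R^q$. Suppose that $\nabla_\theta K_\theta(s)$ is jointly continuous for $|s|\ge\Delta$ and has the above decay, as is true for the Matérn family. Suppose also that the locations identify the parameter, in the sense that $\delta_{jm}/|\theta_j-\theta_m|$ is bounded away from zero. Then Proposition 1 applies, and
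$$
\delta_{jm}\asymp|\theta_j-\theta_m|. \tag{6}
$$
The estimator does not need to know the family.

Put $N_1(p)=p^2$, $N_2(p)=p\log p$, and $N_q(p)=p$ for $q\ge3$.

**Corollary 2.** *Suppose that the conditions of Theorem 2 hold, together with (6) for points in a bounded set $\Theta\subset\mathbb R^q$. The constants below may depend also on $\varepsilon$, on $\Theta$, on (6) and on the separation in* (ii).

(i) *For every configuration of the $\theta_m$, at least half of the fields have $\mathcal E_j\ge cN_q(p)/n$.*

(ii) *If the $\theta_m$ are at least a fixed multiple of $p^{-1/q}$ apart, then $\mathcal E_j\le CN_q(p)/n$ for all $j$. If also $q\ge2$ and $n\ge CN_q(p)$, then all fields are resolvable, and the minimax value of $\mathrm E\,\mathrm{MDI}^2$ over separated estimators is of order $N_q(p)/n$. For $q=1$ the same holds when $n\ge Cp^2\log p$.*

Thus Matérn fields with well-spread shape and range parameters can be separated with $n$ of order $p\log p$. If a third identifiable parameter varies as well, $n$ of order $p$ is enough. The corollary also covers the model of Bi et al. (2026) with $q+1$ environments of equal size, on taking each $T_l$ to be the diagonal indicator of an environment.

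## 6. Discussion

The results show that it is the sum (2) that limits spatial blind source separation, even when the sampling error is much larger than the gaps between the fields. They also give a rule for choosing kernels: any fixed collection satisfying Assumption 3 yields the optimal order.

Several questions remain. The constants have not been optimised, and those in the running time grow very quickly with $k$, so practical use would require calibration of the thresholds in Definition 1. We have not removed the logarithm in Definition 2. We also do not know whether least squares joint diagonalisation by Givens rotations attains the same rates. Finally, classes of covariance functions that need a growing number of kernels are not covered.

## Appendix A. Notation

Let $\|\cdot\|_1$ be the nuclear norm. We write $O(x)$ for a matrix or vector of spectral norm at most $Cx$. The constants $c$ and $C$ do not depend on $\varepsilon$. We take $\varepsilon$ small enough, and then $n$ large enough, without further mention.

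Let $Z$ now be the $n\times p$ matrix with columns $z_m$, let $e_m$ be the $m$th basis vector of $\mathbb R^p$, and put
$$
M=n^{-1}Z^{\mathrm T}Z,\qquad \mathsf Z=n^{-1/2}I_r\otimes Z,\qquad \mathsf e_m=I_r\otimes e_m,
$$
$$
\mathsf T=\sum_l\sigma_l\otimes T_l-\Lambda\otimes I_n,\qquad B=B(\Lambda)=\mathsf Z^{\mathrm T}\mathsf T\mathsf Z .
$$
The matrix $\widehat M(f_0)^{-1/2}\Omega M^{1/2}$ is orthogonal. After the corresponding change of basis, which does not affect the estimated fields,
$$
H(\Lambda)=(I_r\otimes M^{-1/2})B(\Lambda)(I_r\otimes M^{-1/2}). \tag{A1}
$$
The row of $\widehat\Gamma\Omega$ given by $u$ is then $(M^{-1/2}u)^{\mathrm T}$.

For an $rn\times rn$ matrix $A$ with $n\times n$ blocks $A_{\alpha\beta}$, let $V_m(A)$ be the $r\times r$ matrix with entries $n^{-1}\operatorname{tr}(R_mA_{\alpha\beta})$. Then $V_m(\mathsf T)=\sigma(\mu_m)-\Lambda$, and
$$
\|V_m(A)\|\le Cn^{-1}\|A\|_1,\qquad \|V_m(A)-V_j(A)\|\le n^{-1/2}\delta_{jm}\|A\|_2 . \tag{A2}
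$$

Let $F\subset\{1,\ldots,p\}$ have complement $N$. Sets used as subscripts on $B$, $M$, $\mathsf Z$ and vectors select the rows or columns of the corresponding fields. When $B_{FF}$ is invertible, define
$$
G=B_{FF}^{-1},\qquad P=\mathsf Z_FG\mathsf Z_F^{\mathrm T},\qquad \mathsf T_F=\mathsf T-\mathsf TP\mathsf T,\qquad v_m=v_m(\Lambda,F)=V_m(\mathsf T_F).
$$
For empty $F$ we take $P=0$. These matrices depend only on the $z_m$ with $m\in F$.

The Schur complement of $B_{FF}$ is $S=\mathsf Z_N^{\mathrm T}\mathsf T_F\mathsf Z_N$, and we put $D=\bigoplus_{m\in N}v_m$. Let $U$ be the matrix with row blocks $U_N=I$ and $U_F=-GB_{FN}$, and write $U^{m}$ for its $r$ columns belonging to $m\in N$. Then $(BU)_F=0$ and $(BU)_N=S$. Hence $|BUx|=|Sx|$ and $|Ux|\ge|x|$ for every $x$. For every $\xi$,
$$
\xi_F=-GB_{FN}\xi_N+G(B\xi)_F,\qquad S\xi_N=U^{\mathrm T}B\xi . \tag{A3}
$$

Finally, $v_m\in\mathcal L$ whenever $\Lambda\in\mathcal L$. Indeed, $G$ is an odd polynomial in $B_{FF}$, so $v_m$ is a linear combination of products of an odd number of distinct $\sigma_l$. Products of $3,7,\ldots$ factors are antisymmetric, and $v_m$ is symmetric.

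## Appendix B. Proofs

### B.1. Introduction

Section B.2 proves Theorem 1, and Section B.3 collects general results. Section B.4 shows that every resolvable field is found, by eliminating the other fields from the farthest to the nearest. Section B.5 shows that the search finds nothing else. Theorem 2 is proved in Section B.6, and the remaining statements in Section B.7.

### B.2. Proof of Theorem 1

Let $\Omega$ and $\Omega'$ be orthogonal, and put $Q=\Omega^{\mathrm T}\Omega'$. The matrix with entries $Q_{mm'}^2$ is doubly stochastic. Therefore the Kullback–Leibler divergence between the two laws of the data equals
$$
\frac12\sum_{m,m'}Q_{mm'}^2\{\operatorname{tr}(R_m^{-1}R_{m'})-n-\log\det(R_m^{-1}R_{m'})\}\le Cn\sum_{m,m'}Q_{mm'}^2\delta_{mm'}^2, \tag{B1}
$$
where the inequality uses Assumption 2.

List the fields other than $j$ as $m_1,\ldots,m_{p-1}$, in decreasing order of $\delta_{jm}$. For a small constant $c_0$, put
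$$
a_i^2=c_0\min(1,\mathcal E_j^{-1})/(n\delta_{jm_i}^2).
$$
If $\mathcal E_j=\infty$, instead put $a_{p-1}^2=c_0$ and set the other $a_i$ to zero. In both cases $\sum_ia_i^2=c_0\min(1,\mathcal E_j)$.

Let $O_i(a)$ be the rotation by the angle $a$ from $e_j$ towards $e_{m_i}$. For $\omega\in\{-1,1\}^{p-1}$, define
$$
\Omega_\omega=O_1(\omega_1a_1)\cdots O_{p-1}(\omega_{p-1}a_{p-1}).
$$
If $\omega$ and $\omega'$ differ only in coordinate $i$, then $Q$ is conjugate to $O_i(\pm2a_i)$ by rotations involving only $j,m_{i+1},\ldots,m_{p-1}$. Thus $\|Q-I\|_2^2\le8a_i^2$, and $Q$ mixes only fields at mutual distance at most $2\delta_{jm_i}$. For small $c_0$, (B1) is then at most $1/2$. By Pinsker's inequality, the two laws are at total variation distance at most $1/2$.

For small $c_0$, the vector $\Omega_\omega e_j$ makes an angle of at most $1/20$ with $e_j$. Its $m_i$th coordinate has sign $\omega_i$ and absolute value at least $a_i/2$. Normalise $\widehat\gamma$ to have unit length and a nonnegative $j$th coordinate. Since $\ell_j(\widehat\gamma)$ is the squared sine of its angle with $\Omega_\omega e_j$,
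$$
8\ell_j(\widehat\gamma)\ge|\widehat\gamma-\Omega_\omega e_j|^2\ge\frac14\sum_ia_i^2\,I\{\operatorname{sign}(\widehat\gamma_{m_i})\ne\omega_i\}.
$$
For uniformly distributed $\omega$, each event with $a_i>0$ has probability at least $1/4$. This proves the first claim.

For the second claim, let $\widehat\gamma$ be the row of $\widehat\Gamma$ whose direction is closest to $\pm e_j$. By Lemma B1 below, $\|M-I\|\le1/10$ with probability at least $1-n^{-10}$. Suppose that this holds and that $L_j\le1/400$. Then $\widehat\gamma$ and the row attaining $L_j$ make an angle of less than $1/4$, up to sign. Their fields have absolute cosine greater than $1/2$, so they are the same row. Hence
$$
\mathrm E\,\ell_j(\widehat\gamma)\le400\,\mathrm E\,L_j+n^{-10}
$$
under every $\Omega_\omega$. The claim follows because $\mathcal E_j\ge1/(b^2n)$. $\square$

### B.3. General results

We use the Hanson–Wright inequality (Rudelson & Vershynin, 2013) in the following form. If $y\sim\mathcal N(0,\Sigma)$ and $A$ is fixed, then with probability at least $1-2e^{-x}$,
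$$
|y^{\mathrm T}Ay-\operatorname{tr}(A\Sigma)|\le C\|\Sigma\|(\|A\|_2x^{1/2}+\|A\|x). \tag{B2}
$$

**Lemma B1.** *For a fixed symmetric $rn\times rn$ matrix $A$ and a fixed set $N$, with probability at least $1-2e^{-x}$,*
$$
\Big\|\mathsf Z_N^{\mathrm T}A\mathsf Z_N-\bigoplus_{m\in N}V_m(A)\Big\|\le Cn^{-1}\{\|A\|_2(|N|+x)^{1/2}+\|A\|(|N|+x)\}. \tag{B3}
$$

*Proof.* Let $\xi$ be a unit vector with blocks $\xi_m\in\mathbb R^r$. Then $\mathsf Z_N\xi$ is Gaussian with covariance matrix $n^{-1}\sum_m\xi_m\xi_m^{\mathrm T}\otimes R_m$, whose norm is at most $b/n$. The mean of its quadratic form in $A$ is $\sum_m\xi_m^{\mathrm T}V_m(A)\xi_m$. Apply (B2) on a $1/4$-net of the unit sphere with at most $9^{r|N|}$ points. $\square$

If a field is resolvable, then $p\le2b^2\varepsilon^3n\le\varepsilon^2n$. Theorem 2 is therefore trivial for $p>\varepsilon^2n$, and from now on we assume that $p\le\varepsilon^2n$.

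For each $\Lambda$ in one of the grids, we use two kinds of set $F$.

(a) The fixed sets $F_t^j=\{m:|\mu_m-\mu_j|\ge\rho_t\}$, for all $j$ and $t$.

(b) The random sets defined by $F_0=\emptyset$ and $F_{t+1}=F_t\cup J_t$. Here $J_t$ consists of those $m\notin F_t$ for which all singular values of $v_m(\Lambda,F_t)$ are at least $\rho_t/4$. We put $J_t=\emptyset$ if $B_{F_tF_t}$ is singular.

In case (b), induction on $t$ shows that the event $\{F_t=F\}$ is determined by the $z_m$ with $m\in F$. In both cases, therefore, the remaining $z_m$ keep their joint law conditionally on the set and on its fields. There are at most $n^C$ choices of $\Lambda$, $j$ and $t$.

Lemma B1 with $x=C\log n$ now gives an event $\mathcal A$, of probability at least $1-n^{-10}$, with two properties. First, taking $A=I$,
$$
M=I_p+O(\varepsilon). \tag{B4}
$$
Second, for all the pairs $(\Lambda,F)$ just listed with $B_{FF}$ invertible, (B3) holds for $A=\mathsf T_F$ and for $A=\mathsf T\mathsf Z_FG^2\mathsf Z_F^{\mathrm T}\mathsf T$.

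We work on $\mathcal A$ from now on. In particular, $\|\mathsf Z\|\le2$ and $\|\mathsf T\|\le C$. By (A1), the singular values of $H$ and $B$ agree up to factors $1+O(\varepsilon)$.

For a listed pair and $\eta\le\rho\le\rho_0$, we call $(\Lambda,F,\rho)$ *regular* if $B_{FF}$ is invertible and
$$
\|G\|\le24/\rho,\qquad \|G\|_2^2\le\varepsilon n,\qquad |N|\le\varepsilon n\rho^2 .
$$
Every triple $(\Lambda,\emptyset,\rho_0)$ is regular.

**Lemma B2.** *A regular triple has the following properties.*

(i) *$S=D+O(\varepsilon^{1/2}\rho)$ and $GB_{FN}=O(\varepsilon^{1/2})$.*

(ii) *For all $j$ and $m$, $v_m-v_j=\sigma(\mu_m-\mu_j)+O(\varepsilon^{1/2}|\mu_m-\mu_j|)$.*

(iii) *Let $J\subset N$, and suppose that all singular values of $v_m$ are at least $\rho/4$ for $m\in J$. Replacing $F$ by $F\cup J$ keeps $B_{FF}$ invertible. It increases $\|G\|$ by at most $6/\rho$, increases $\|G\|_2^2$ by at most $C|J|/\rho^2$, and changes each $v_m$ by $O\{|J|/(n\rho)\}$.*

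(iv) *After the $r|N|$ eigenvalues of $H$ that are smallest in absolute value are removed, the others satisfy $|\lambda_i|\ge c/\|G\|$ and $\sum_i\lambda_i^{-2}\le C\|G\|_2^2$.*

*Proof.* We have $\|\mathsf T_F\|\le C/\rho$, $\|\mathsf T_F\|_2\le Cn^{1/2}$ and $|N|+\log n\le2\varepsilon n\rho^2$. The first part of (i) is then (B3).

For the second part, take $A=\mathsf T\mathsf Z_FG^2\mathsf Z_F^{\mathrm T}\mathsf T$, so that $\|GB_{FN}\|^2=\|\mathsf Z_N^{\mathrm T}A\mathsf Z_N\|$. Here $\|A\|_1\le C\varepsilon n$, $\|A\|\le C/\rho^2$ and $\|A\|_2^2\le\|A\|\|A\|_1$. Thus (A2) and (B3) give the bound $C\varepsilon$.

Part (ii) follows from (A2), Assumption 3 and $\|\mathsf TP\mathsf T\|_2\le C(\varepsilon n)^{1/2}$.

For (iii), part (i) shows that the singular values of $S_{JJ}$ are at least $\rho/5$. By the block inversion formula, the new inverse is $G+W$, where $G$ is padded with zeros, $W=U^JS_{JJ}^{-1}(U^J)^{\mathrm T}$, and $U^J$ consists of the columns of $U$ belonging to $J$. Since $\|U\|^2\le6/5$, we have $\|W\|\le6/\rho$ and $\|W\|_1\le6r|J|/\rho$. Hence
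$$
\|G+W\|_2^2\le\|G\|_2^2+(2\|G\|+\|W\|)\|W\|_1\le\|G\|_2^2+C|J|/\rho^2 .
$$
The bound on the change in $v_m$ follows from (A2).

For (iv), if $B$ is invertible, then $B^{-1}=G+US^{-1}U^{\mathrm T}$, and the last term has rank at most $r|N|$. So the $(r|N|+i)$th largest singular value of $B^{-1}$ is at most the $i$th largest singular value of $G$. If $B$ is singular, perturb $B_{NN}$ and pass to the limit. $\square$

The next lemma describes the effect of moving $\Lambda$.

**Lemma B3.** (i) *Suppose that $\|G\|\le24/\rho$ and $\|G\|_2^2\le\varepsilon n$. Replace $\Lambda$ by $\Lambda'=\Lambda+\Theta$, where $\|\Theta\|\le a\rho$ and $a\le c$. Then $B_{FF}$ remains invertible, both norms of $G$ are multiplied by at most $1+Ca$, and $v_j$ becomes $v_j-\Theta+O(\varepsilon\|\Theta\|)$.*

(ii) *Suppose that $Y$ and $Y'$ are both of the form $\mathsf e_m+O(\varepsilon^{1/2})$, and that $\|B(\Lambda)Y\|\le x$ and $\|B(\Lambda')Y'\|\le x$. Then $\|\Lambda-\Lambda'\|\le Cx$.*

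*Proof.* Primes denote quantities evaluated at $\Lambda'$. The claims about $G$ follow from $G'=\{I-G(\Theta\otimes M_{FF})\}^{-1}G$. Since $\mathsf T_F\mathsf Z_F=\mathsf T_F'\mathsf Z_F=0$,
$$
\mathsf T_F'-\mathsf T_F=-(I-\mathsf T'P')(\Theta\otimes I_n)(I-P\mathsf T).
$$
Now $V_j(\Theta\otimes I_n)=\Theta$. The other terms in the expansion have total nuclear norm at most
$$
C\|\Theta\|(\|P\|_1+\|P'\|_1+\|P\|_2\|P'\|_2)\le C\varepsilon n\|\Theta\|,
$$
because $\|P\|_1\le Cp^{1/2}\|G\|_2$, and likewise for $P'$. Thus (A2) proves (i).

For (ii), put $\Theta=\Lambda'-\Lambda$. The matrix $Y'^{\mathrm T}\{B(\Lambda)-B(\Lambda')\}Y$ has norm at most $Cx$. It also equals $Y'^{\mathrm T}(\Theta\otimes M)Y=\Theta+O(\varepsilon^{1/2}\|\Theta\|)$. $\square$

### B.4. Every resolvable field is found

**Lemma B4.** *Let the $j$th field be resolvable. There is a point $\Lambda^j$, defined as a function of the $z_m$ with $m\ne j$, that has the following properties on $\mathcal A$. It is accepted, and $e_j^{\mathrm T}(\operatorname{tr}_r\Pi_\eta)e_j\ge r-C\varepsilon$. For $N=\{j\}$,*
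$$
\|G\|\le C/\delta_j,\qquad \|G\|_2^2\le Cn\mathcal E_j,\qquad U=\mathsf e_j+O(\varepsilon^{1/2}),\qquad \|BU\|\le\eta . \tag{B5}
$$

*Proof.* In this proof, write $F_t=F_t^j$, let $N_t$ be its complement, and put $J_t=N_t\setminus N_{t+1}$. Then $F_0=\emptyset$ and $N_\tau=\{j\}$. Define
$$
h_t=|J_t|/(n\rho_t^2),\qquad g_t=\varepsilon^2\eta/\rho_t .
$$
Assumption 3 gives
$$
\sum_th_t\le b^2\mathcal E_j,\qquad \sum_tg_t\le2\varepsilon^2,\qquad |N_t|\le1+b^2\mathcal E_jn\rho_t^2\le\varepsilon n\rho_t^2 . \tag{B6}
$$

Let $\Lambda_0$ be the point of $\mathcal G_\tau$ nearest to $\sigma(\mu_j)$. Let $\Lambda_{t+1}$ be the point of $\mathcal G_\tau$ nearest to $\Lambda_t+v_j(\Lambda_t,F_{t+1})$, which belongs to $\mathcal L$. This recursion does not involve $z_j$. Put $a_t=\|v_j(\Lambda_t,F_t)\|/\rho_t$, so that $a_0\le g_0$.

We show by induction that $(\Lambda_t,F_t,\rho_t)$ is regular and that $\sum_{i\le t}a_i\le C\varepsilon^2$. Suppose that this holds up to $t$. For $m\in J_t$ we have $|\mu_m-\mu_j|\ge\rho_t/2$. By (3) and Lemma B2(ii), the singular values of $v_m$ are at least
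$$
(1-C\varepsilon^{1/2})\rho_t/2-a_t\rho_t\ge\rho_t/4 .
$$
We may therefore add $J_t$ to $F_t$ by Lemma B2(iii), after which $\|v_j\|\le(a_t+Ch_t)\rho_t$. It follows that
$$
\|\Lambda_{t+1}-\Lambda_t\|\le C(a_t+h_t+g_t)\rho_t\le C\varepsilon^2\rho_t .
$$
In particular, the iterates stay well inside the ball of radius $\rho_0$, so that each rounding error is at most $\varepsilon^2\eta$.

Next we move to $\Lambda_{t+1}$ by Lemma B3(i). This multiplies the norms of $G$ by at most $1+C(a_t+h_t+g_t)$. It also gives
$$
a_{t+1}\le C\varepsilon(a_t+h_t+g_t)+g_{t+1}\le a_t/2+h_t+2g_{t+1}.
$$
Summing this inequality and using (B6) yields $\sum_{i\le t+1}a_i\le C\varepsilon^2$, with a constant independent of $t$. The product of all the multiplicative factors incurred so far is at most $\exp(C\varepsilon^2)\le2$. Hence, both before and after the move,
$$
\|G\|\le2\sum_{i\le t:\,J_i\ne\emptyset}6/\rho_i\le\min(24/\rho_t,\;C/\delta_j),\qquad \|G\|_2^2\le Cn\sum_{i\le t}h_i\le Cn\mathcal E_j . \tag{B7}
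$$
The bounds before the move use only the earlier factors, and they justify the use of Lemma B3(i). The bounds after the move complete the induction.

Let $\widetilde\Lambda_t$ be the point of $\mathcal G_t$ nearest to $\Lambda_t$. We check that it passes at scale $\rho_t$. The eigenvalues of $H(\widetilde\Lambda_t)$ are within $\varepsilon^2\rho_t$ of those of $H(\Lambda_t)$. By Lemma B2(iv), (B6) and (B7),
$$
\sum_i(\lambda_i^2+\rho_t^2)^{-1}\le C|N_t|/\rho_t^2+Cn\mathcal E_j\le C(\varepsilon^2/\log n+\varepsilon^3)n\le\varepsilon^2n .
$$
By Lemma B2(i), the columns $U^j$ formed at $(\Lambda_t,F_t)$ satisfy $U^j=\mathsf e_j+O(\varepsilon^{1/2})$ and $\|B(\widetilde\Lambda_t)U^j\|\le C\varepsilon^{1/2}\rho_t$. By (A1) and (B4), it follows that $(I-\Pi_{\rho_t})\mathsf e_j=O(\varepsilon^{1/2})$. Therefore $e_j^{\mathrm T}(\operatorname{tr}_r\Pi_{\rho_t})e_j\ge r-C\varepsilon$, and both conditions in (4) hold.

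Since $\|\widetilde\Lambda_{t+1}-\widetilde\Lambda_t\|\le\rho_t$, each of these points is tested. Put $\Lambda^j=\Lambda_\tau=\widetilde\Lambda_\tau$. By Lemma B2(iv), all but $r$ eigenvalues of $H(\Lambda^j)$ have absolute value at least $c\delta_j\ge c\eta/\varepsilon^3>\eta/\varepsilon^2$. Thus $\Lambda^j$ is accepted. The bounds (B5) have been obtained along the way. $\square$

### B.5. Every accepted point belongs to a field

**Lemma B5.** *On $\mathcal A$, suppose that $\Lambda\in\mathcal G_t$ passes at scale $\rho=\rho_t\le\varepsilon\rho_0$. Then there are an index $m$ and a matrix $Y=\mathsf e_m+O(\varepsilon^{1/2})$ such that $\|B(\Lambda)Y\|\le2\rho/\varepsilon$. If $\Lambda$ is accepted, then also $\Pi_\eta=\mathsf e_m\mathsf e_m^{\mathrm T}+O(\varepsilon^{1/2})$.*

*Proof.* The first condition in (4) implies that
$$
\nu(x)\le2\varepsilon^2nx^2\quad(x\ge\rho),\qquad \sum_{i\le t}\nu(\rho_i)/\rho_i^2\le C\varepsilon^2n . \tag{B8}
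$$
We use the random sets $F_i$ of case (b), with complements $N_i$. We claim that $(\Lambda,F_i,\rho_i)$ is regular whenever $\rho_i\ge\rho$.

Suppose that this holds up to $i<t$. For each $m\in N_{i+1}$, choose a unit vector $x_m$ with $|v_mx_m|<\rho_i/4$. The vectors $U^mx_m$ span a space of dimension $|N_{i+1}|$. By Lemma B2(i), every $\xi$ in this space satisfies $|B\xi|\le(1/4+C\varepsilon^{1/2})\rho_i|\xi|$. The minimax characterisation of singular values then gives
$$
|N_{i+1}|\le\nu(\rho_{i+1})\le\varepsilon n\rho_{i+1}^2 .
$$
By Lemma B2(iii) and (B8), the inverse for $F_{i+1}$ satisfies $\|G\|\le12/\rho_i$ and
$$
\|G\|_2^2\le C\sum_{i'\le i}|N_{i'}|/\rho_{i'}^2\le Cp+C\varepsilon^2n\le\varepsilon n .
$$
This proves the claim.

Now take the regular triple at the scale $\rho'=\rho/\varepsilon$. Let $\Pi'$ be the spectral projector of $D$ for $[-\rho',\rho']$, extended by zero on $F$. It is block diagonal in the fields. Hence $\operatorname{tr}_r\Pi'$ is diagonal, and its $m$th entry is the number of eigenvalues of $v_m$ in that interval for $m\in N$, and zero otherwise.

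Let $y$ be a unit vector in the range of $\Pi_\rho$, and put $\xi=(I_r\otimes M^{-1/2})y$. Then $|B\xi|\le2\rho$. By (A3) and Lemma B2(i),
$$
|\xi_F|\le C\varepsilon^{1/2},\qquad |D\xi_N|\le C\rho+C\varepsilon^{1/2}\rho'\le C\varepsilon^{1/2}\rho' .
$$
Consequently,
$$
(I-\Pi')\Pi_\rho=O(\varepsilon^{1/2}). \tag{B9}
$$
It follows that $\Pi_\rho\le\Pi'+C\varepsilon^{1/2}I$ in the positive semidefinite order, which $\operatorname{tr}_r$ preserves. By the second condition in (4), some diagonal entry of $\operatorname{tr}_r\Pi'$ exceeds $r-1$. That entry is an integer, so it equals $r$. For the corresponding $m$ we have $\|v_m\|\le\rho'$, and $Y=U^m$ has the required properties.

Suppose finally that $\Lambda$ is accepted. Applying $U$ to the range of $\Pi'$ shows, as before, that
$$
\operatorname{rank}\Pi'\le\nu(2\eta/\varepsilon)\le r .
$$
Hence $\Pi'=\mathsf e_m\mathsf e_m^{\mathrm T}$. The rank of $\Pi_\eta$ is at most $r$ by acceptance, and it is at least $\|\operatorname{tr}_r\Pi_\eta\|>r-1/2$. The two projectors therefore have equal rank, and (B9) gives the last claim. $\square$

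### B.6. Proof of Theorem 2

By Lemma B5, each accepted point is attached to a field $m$, and its leading eigenvector is $u=\pm e_m+O(\varepsilon^{1/2})$. Step 3 of Definition 1 thus retains exactly one vector for each field that occurs. By Lemma B4, every resolvable field $j$ occurs, since $\Lambda^j$ is attached to it. Together with (B4), this proves (i).

For (ii), consider a scale $\rho_t\le\varepsilon\rho_0$. By Lemmas B5 and B3(ii), passing points attached to the same field lie within $C\rho_t/\varepsilon$ of each other. At most $p(C/\varepsilon^3)^{\dim\mathcal L}$ points therefore pass. At the coarser scales, the whole grid has at most $(C/\varepsilon^3)^{\dim\mathcal L}$ points. Each passing point leads to at most $(C/\varepsilon^2)^{\dim\mathcal L}$ tests at the next stage, and there are at most $C\log n$ stages. This proves (ii).

It remains to prove (5). Let the $j$th field be resolvable, and let $\Lambda$ be any accepted point attached to it. Let $Y$ be an $rp\times r$ orthonormal basis of the range of $\Pi_\eta$, chosen so that $Y=\mathsf e_j+O(\varepsilon^{1/2})$. Put $\Xi=(I_r\otimes M^{-1/2})Y$. Then
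$$
B(\Lambda)\Xi=(I_r\otimes M)\Xi\,W,\qquad W=Y^{\mathrm T}H(\Lambda)Y,\qquad \|W\|\le\eta .
$$
Lemma B3(ii) and (B5) show that $\Theta=\Lambda-\Lambda^j$ has norm at most $C\eta$.

From now on, let $F=\{m:m\ne j\}$ and evaluate $B$ and $G$ at $\Lambda^j$. We have
$$
B\Xi=(\Theta\otimes M)\Xi+(I_r\otimes M)\Xi\,W,
$$
and therefore $\|(B\Xi)_F\|\le C\eta(\|\Xi_F\|+|M_{Fj}|)$. Insert this into (A3). Since $\eta\|G\|\le C\varepsilon^3$, the term in $\|\Xi_F\|$ can be absorbed on the left, and we obtain
$$
\|\Xi_F\|^2\le CQ_j,\qquad Q_j=\|GB_{Fj}\|_2^2+|M_{Fj}|^2 .
$$

Let $u$ be the leading eigenvector of $\operatorname{tr}_r(YY^{\mathrm T})$, with eigenvalue $\kappa>1/2$. The corresponding row $w=M^{-1/2}u$ of $\widehat\Gamma\Omega$ satisfies
$$
\kappa w=\operatorname{tr}_r(\Xi\Xi^{\mathrm T})M^{1/2}u .
$$
Thus $|w_F|\le C\|\Xi_F\|$, while $|w|\ge1/2$. We conclude that $L_j\le CQ_j$ on $\mathcal A$.

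Let $\mathcal A_j$ be the event that $\Lambda^j$ is defined, $\|\mathsf Z_F\|\le2$ and $\|G\|_2^2\le Cn\mathcal E_j$. This event contains $\mathcal A$ and does not involve $z_j$. Conditionally on the other fields, $Q_j$ is a nonnegative quadratic form in $z_j$. On $\mathcal A_j$ its conditional mean is at most
$$
Cn^{-1}\|G\|_2^2+Cp/n\le C\mathcal E_j .
$$
Apply (B2) to the standardised vector $z_j$. Both norms of a nonnegative definite matrix are bounded by its trace, so $\operatorname{pr}(Q_j>Cx\mathcal E_j,\ \mathcal A_j)\le e^{-x}$ for $x\ge1$. This proves (5). $\square$

### B.7. Proofs of the remaining statements

*Proof of Corollary 1.* For a resolvable field, integrating (5) gives $\mathrm E\,L_j\le C\mathcal E_j$, because $L_j\le1$ and $n^{-10}\le C\mathcal E_j$. If instead $\mathcal E_j>\varepsilon^3$, use $L_j\le1$.

If all fields are resolvable, then on $\mathcal A$ the rows are matched one to one with the fields, and $\mathrm{MDI}^2=(p-1)^{-1}\sum_jL_j$. This gives the upper bound.

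For the lower bound, take any separated estimator. Apply it to $OX$, where $O$ is an independent uniformly distributed orthogonal matrix, and multiply the result on the right by $O$. The new estimator is separated. At every orthogonal $\Omega$, its risks equal those of the original estimator averaged over orthogonal $\Omega$. Apply Theorem 1 to each field and sum, using $\mathrm{MDI}^2\ge p^{-1}\sum_jL_j$. $\square$

*Proof of Proposition 1.* The matrix $W=(R_m-R_j)/\delta_{jm}$ has zero diagonal, and $\|W\|_2^2=n$. Because the locations are $\Delta$ apart, there is a radius beyond which the entries of $W$ contribute at most $1/4$ to any absolute row sum. The number of locations within this radius of a given location is bounded.

Partition the lags between $\Delta$ and this radius into finitely many sets. Each is the union of a small cell and its reflection, or a thin ring in the isotropic case. Let $f_1,\ldots,f_k$ be their indicators, so that $\|T_l\|$ is bounded. If the partition is fine enough, there is $\beta\in[-A,A]^k$ with $\|W-\sum_l\beta_lT_l\|\le1/2$. Hence
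$$
\frac12\le n^{-1}\operatorname{tr}\Big(W\sum_l\beta_lT_l\Big)=\frac{\beta^{\mathrm T}(\mu_m-\mu_j)}{\delta_{jm}}\le\frac{Ak^{1/2}|\mu_m-\mu_j|}{\delta_{jm}} .\qquad\square
$$

*Proof of Corollary 2.* The counting is standard, and is also used by Bi et al. (2026). Let $n_j(x)$ be the number of $m\ne j$ with $|\theta_m-\theta_j|\le x$. By (6), $n\mathcal E_j$ is comparable to $\sum_xn_j(x)/x^2$, where $x$ ranges over the integer powers of two.

Under the separation in (ii), $n_j(x)\le Cpx^q$, and $n_j(x)=0$ for $x<cp^{-1/q}$. Together with $n_j(x)\le p$, this gives $n\mathcal E_j\le CN_q(p)$. The stated sample sizes also ensure that $n\delta_j^2\ge\varepsilon^{-8}\log n$, so all fields are resolvable. The rest of (ii) follows from Corollary 1 and (i).

Part (i) is immediate if $q\ge3$ or $p$ is bounded, because $\Theta$ is bounded. Otherwise, for $Cp^{-1/q}\le x\le1$, partition $\Theta$ into at most $Cx^{-q}$ cells of diameter at most $x$. At least three quarters of the fields then satisfy $n_j(x)\ge cpx^q$. For $q=1$, take $x$ of order $1/p$. For $q=2$, Markov's inequality shows that at least half of the fields satisfy this bound at half or more of these scales. There are of the order of $\log p$ such scales, and each contributes at least $cp$. $\square$
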